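\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal porosity for nonexpansive mappings on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} On an unbounded complete hyperbolic space, the typical nonexpansive mapping has a unique fixed point but is not a Rakotch contraction. For two families of metrics, Bargetz, Reich and Thimm proved that the exceptional sets are $\sigma$-$\psi$-porous for certain gauges~$\psi$. For both statements and every metric in these families, we determine exactly which gauges work in all hyperbolic spaces. For uniform convergence with weight $1+\rho(x,\theta)^s$, the known gauge $t^{1/s}$ improves to $t^{\min\{1,2/s\}}$, and this exponent is optimal. In particular, the exceptional sets are $\sigma$-porous in every hyperbolic space if and only if $s\le 2$. For the fixed point statement, a single cone in a separable Banach space proves optimality for all the metrics.
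\end{abstract}

\section{Introduction}

A self-mapping $f$ of a metric space $(X,\rho)$ is \emph{nonexpansive} if $\rho(f(x),f(y))\le\rho(x,y)$ for all $x,y\in X$. Such a mapping may lack a fixed point even when $X$ is a bounded, closed and convex subset of a Banach space. F.~S.~de~Blasi and J.~Myjak~\cite{BM} showed that in this setting the mappings without a fixed point form a $\sigma$-porous set. S.~Reich and A.~J.~Zaslavski~\cite{RZ2001} explained this by proving that, outside a $\sigma$-porous set, every nonexpansive mapping is a \emph{Rakotch contraction}, that is,
\[
\sup\Big\{\frac{\rho(f(x),f(y))}{\rho(x,y)}\colon \rho(x,y)\ge t\Big\}<1\qquad\text{for every } t>0.
\]
On a complete space, the iterates of such a mapping converge to its unique fixed point~\cite{Rakotch}.

On unbounded domains the two properties separate. F.~Strobin~\cite{Strobin} proved that on an unbounded closed convex subset of a Hilbert space, the Rakotch contractions are meagre for uniform convergence on bounded sets. For a finer topology, Reich and Zaslavski~\cite{RZ2016} showed that the typical mapping, in the sense of porosity, is still Rakotch contractive on bounded sets. C.~Bargetz, S.~Reich and D.~Thimm~\cite{BRT} treated both phenomena on all unbounded complete hyperbolic spaces, for two families of metrics $d_{\theta,s}$ and $d_{\theta,\phi}$. They showed that the mappings without a fixed point and the Rakotch contractions form $\sigma$-$t^{1/s}$-porous sets for $d_{\theta,s}$. For $d_{\theta,\phi}$ they obtained the gauges $\sqrt\phi$ and $\phi$, respectively; the first becomes $\phi$ under an additional condition. Later work extends the Baire category results to other moduli of continuity~\cite{Ravasini} and studies pointwise convergence~\cite{RT}. We know of no improvement of the gauges, and of no result limiting how far they can be improved.

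The aim of this article is to find the optimal gauges. Theorems~\ref{thm:fix} and~\ref{thm:rak} give a necessary and sufficient condition on the gauge for each of the two statements. For the positive part we contract towards a point, as in~\cite{RZ2001,BRT}, but let the contraction parameter grow linearly with the distance from the base point. The perturbation then grows quadratically. For the negative part we construct spaces, modelled on $L_1$, in which certain mappings admit essentially no perturbation of faster growth. The main difficulty is to show that, in these spaces, every small perturbation can also be undone at a large distance.

\section{Preliminaries and Notation}

We write $\chi_A$ for the indicator function of a set $A$, $\chi_R$ for that of $[R,\infty)$, and $\med$ for the median of three numbers. The letter $C$ denotes constants which may change from line to line but do not depend on the large parameter~$R$.

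\subsection{Hyperbolic spaces}

We use the definition of~\cite{BRT}. Suppose that a metric segment $[x,y]$ has been chosen for each pair of points of $(X,\rho)$, and that subsegments of chosen segments are chosen. Let $(1-\lambda)x\oplus\lambda y$ be the point of $[x,y]$ at distance $\lambda\rho(x,y)$ from $x$. The space is \emph{hyperbolic} if
\begin{equation}\label{eq:hyp}
\rho((1-\lambda)x\oplus\lambda y,(1-\lambda)x\oplus\lambda z)\le\lambda\rho(y,z)
\end{equation}
for all $x,y,z\in X$ and $\lambda\in[0,1]$. Convex subsets of Banach spaces are examples. By the triangle inequality,
\begin{equation}\label{eq:hyp2}
\rho((1-\lambda)x\oplus\lambda z,(1-\lambda')y\oplus\lambda' z)\le(1-\lambda)\rho(x,y)+|\lambda-\lambda'|\rho(y,z).
\end{equation}
A continuous mapping on a geodesic space which is $L$-Lipschitz on each member of a countable cover is $L$-Lipschitz~\cite[Lemma~2.1]{BRT}. We use this without comment for mappings defined piecewise.

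\begin{lemma}\label{lem:glue}
The space obtained by gluing two hyperbolic spaces $X_1,X_2$ at a point $p$ is hyperbolic.
\end{lemma}
\begin{proof}
Points in different pieces are joined by concatenating segments at $p$. We check~\eqref{eq:hyp} for $x\in X_1$. If $y$ and $z$ lie in different pieces, we compare both with $p$. So only the case $y,z\in X_2$ remains. Let $L=\rho(x,p)$ and $r_y=\rho(p,y)\ge r_z=\rho(p,z)$. If $(1-\lambda)x\oplus\lambda z\in[x,p]$, the left-hand side equals $\lambda(r_y-r_z)$. Otherwise the two points are $(1-\alpha_y)p\oplus\alpha_yy$ and $(1-\alpha_z)p\oplus\alpha_zz$, where $\alpha_y=\lambda-(1-\lambda)L/r_y$ and similarly for $z$. Their distance is at most
\[
\alpha_y\rho(y,z)+(\alpha_y-\alpha_z)r_z=\alpha_y\rho(y,z)+(\lambda-\alpha_y)(r_y-r_z)\le\lambda\rho(y,z).\qedhere
\]
\end{proof}

\subsection{Porosity}

A \emph{gauge} is an increasing concave function $\psi\colon(0,\infty)\to(0,\infty)$ with $\psi(0+)=0$. Only its behaviour near zero matters. Note that $\psi(\lambda t)\le\lambda\psi(t)$ for $\lambda\ge1$ and that $t\le C\psi(t)$ for $t\le1$.

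For a subset $A$ of a metric space, let $\gamma(x,r,A)$ be the supremum of the radii of open balls contained in $B(x,r)\setminus A$. The set $A$ is \emph{$\psi$-porous at $x$} if $\liminf_{r\to0}\psi(\gamma(x,r,A))/r>0$. It is \emph{$\psi$-porous} if this holds at all its points, and \emph{$\sigma$-$\psi$-porous} if it is a countable union of such sets. For $\psi(t)=t$ we omit the gauge; this is lower porosity in the sense of~\cite{Zajicek}. Porous sets are $\psi$-porous for every gauge. For $\psi(t)=t$ the next lemma is well known; see~\cite{Zajicek,Rmoutil}.

\begin{lemma}\label{lem:baire}
Let $D$ be a nonempty subset of a complete metric space and let $F$ be its closure. If $F$ is not $\psi$-porous at any point of $D$, then $F$ is not $\sigma$-$\psi$-porous.
\end{lemma}
\begin{proof}
Otherwise $F$ is a countable union of sets $A$, for each of which there is a $k$ with $\psi(\gamma(x,r,A))>r/k$ for all $x\in A$ and $r<1/k$. By Baire's theorem, one of them is dense in $F\cap G\neq\emptyset$ for some open set $G$. Pick $f\in D\cap G$. For small $r$ and $x\in A\cap B(f,r)$, every open ball in $B(x,r)\setminus A$ misses $F$. Hence $\gamma(f,2r,F)\ge\gamma(x,r,A)$, and $F$ is $\psi$-porous at~$f$.
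\end{proof}

\subsection{The two families of metrics}

From now on $X$ is an unbounded complete hyperbolic space, $\theta\in X$ is fixed and $|x|:=\rho(x,\theta)$. We denote by $\M$ the set of nonexpansive self-mappings of $X$ and put
\[
D_{f,g}(t):=\sup_{|x|\le t}\rho(f(x),g(x)).
\]
The metrics of~\cite{BRT} have the form $d(f,g)=\Phi(D_{f,g})$, where
\[
\Phi(D)=\sup_{t\ge0}\frac{D(t)}{1+t^s}\qquad\text{or}\qquad\Phi(D)=\sum_{n=1}^\infty a_n\frac{D(n)}{1+D(n)}.
\]
The first formula, with $s\ge1$, defines the \emph{weighted metric} $d_{\theta,s}$. The second defines a \emph{series metric}. Here $(a_n)$ is any decreasing positive sequence with $\sum na_n<\infty$ and $\sup_n a_n/a_{n+1}<\infty$. The metrics $d_{\theta,\phi}$ of~\cite{BRT} are those with $a_n=\phi^{-1}(1/n)$. All these metrics are complete, and all except $d_{\theta,1}$ generate the topology of uniform convergence on bounded sets.

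Fix one of them and call it $d$. For $R\ge1$ we set
\[
v(R):=\Phi(\chi_R),\qquad c(R):=\Phi\big(\min\{t/R,1\}^2\big).
\]
Thus $v(R)$ is the size of a unit perturbation at distance $R$, and $c(R)$ is the size of one which builds up quadratically. For $d_{\theta,s}$ we have $v(R)\asymp R^{-s}$ and $c(R)\asymp R^{-\min\{s,2\}}$. For a series metric, $v(R)=\frac12\sum_{n\ge R}a_n$ and $c(R)\asymp\sum_n a_n\min\{n/R,1\}^2$.

\begin{lemma}\label{lem:Phi}
The functional $\Phi$ is monotone and subadditive, and has the following properties.
\begin{enumerate}[(a)]
\item $\Phi(\lambda D)\le\lambda\Phi(D)$ for $\lambda\ge1$, and the reverse holds for $\lambda\le1$. For all $\lambda>0$ we have $\Phi(\lambda(1+t))\le C\lambda$, and $\Phi(\lambda D)\le2\lambda\Phi(D)$ if $D\le1$.
\item $\Phi((t/R)\chi_R)\le2v(R)$. Unless $d=d_{\theta,s}$ with $s<2$, also $\Phi((t/R)^2\chi_R)\le2v(R)$.
\item $v(R)\le c(R)\le C/R$, $c(R)\le4c(2R)$ and $v(R)\le Cv(R+1)$. For large $R$ we have $v(R-\sqrt R)\le Cv(R)+CR^{-1/2}c(R)$.
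\item If $\eps\le1$ and $d(f,g)<\eps v(R)$, then $D_{f,g}(R)<\eps$.
\item For each $t_0\ge1$ there is a $C_0$ such that, if $R\ge t_0$, $\eps\le1/C_0$ and $d(f,g)<\eps c(R)$, then $D_{f,g}(t)\le C_0\eps(t/R)^2$ for some $t\in[t_0,R]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything follows directly from the definitions, except for (e) and, for series metrics, the last claim in (c). Since $(a_n)$ decreases, each $a_n$ with $n\ge R/2$ is at most $Cv(R/4)/R\le Cc(R)/R$. This gives the claim in (c).

For (e), let $q(t)=\min\{t/R,1\}^2\chi_{t_0}(t)$. Then $\Phi(q)\ge(t_0/R)^2v(t_0)$ and $c(R)\le\Phi(q)+C(t_0/R)^2$. Hence $c(R)\le C_0\Phi(q)$ with $C_0$ independent of $R$. If there were no $t$ as claimed, we would have $D_{f,g}\ge C_0\eps q$ and so $d(f,g)\ge\eps c(R)$.
\end{proof}

We also need the following result of~\cite[Theorems~3.5 and~3.6]{BRT}; compare~\cite{RZ2001,RZ2016}.

\begin{lemma}\label{lem:bounded}
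Outside a $\sigma$-porous set, every $f\in\M$ is Rakotch contractive on each bounded set.
\end{lemma}
\begin{proof}
The mapping $(1-\delta)f\oplus\delta f(\theta)$ is within $C\delta$ of $f$. Every $h\in\M$ within $\delta v(n)/(4n)$ of it satisfies $\rho(h(x),h(y))\le(1-\delta/2)\rho(x,y)$ whenever $|x|,|y|\le n$ and $\rho(x,y)\ge1/n$.
\end{proof}

\section{How small are the exceptional sets?}

In this section $d$ is any of the above metrics and $\psi$ is any gauge. We begin with fixed points.

\begin{theorem}\label{thm:fix}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\displaystyle\liminf_{R\to\infty}\frac{\psi(v(R))}{c(R)}>0$.
\item For every $X$, the set of $f\in\M$ which map no ball $\bar B(\theta,R)$, $R>0$, into itself is $\psi$-porous.
\item For every $X$, all $f\in\M$ outside a $\sigma$-$\psi$-porous set have a unique fixed point, to which all sequences of iterates converge.
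\item For the closed convex cone $X=K$ of Section~\ref{sec:cone}, the set of $f\in\M$ without a fixed point is $\sigma$-$\psi$-porous.
\end{enumerate}
\end{theorem}

For the second result, let $\omega_f(t):=\sup\{\rho(f(x),f(y))\colon\rho(x,y)\le t\}$ and
\[
\mathcal N_{\mu,t_0}:=\{f\in\M\colon\omega_f(t_0)\le\mu t_0\},\qquad \mu\in(0,1),\ t_0>0.
\]

\begin{theorem}\label{thm:rak}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\displaystyle\liminf_{R\to\infty}\frac{R^\alpha\psi(v(R))}{c(R)}>0$ for every $\alpha>0$.
\item For every $X$, all the sets $\mathcal N_{\mu,t_0}$ are $\psi$-porous.
\item For every $X$, the set $\{f\in\M\colon\omega_f(t)<t\text{ for some }t>0\}$ is $\sigma$-$\psi$-porous.
\item For every $X$, the set of Rakotch contractions is $\sigma$-$\psi$-porous.
\end{enumerate}
If $d=d_{\theta,s}$ and (i) fails, then (iv) fails for a closed convex subset of a Banach space.
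\end{theorem}

\begin{corollary}
Let $d=d_{\theta,s}$ and $q\in(0,1]$. The mappings without a fixed point form a $\sigma$-$t^q$-porous set for every $X$ if and only if $q\le2/s$. The same holds for the Rakotch contractions.
\end{corollary}

\begin{example}
For the metrics below, condition (i) of Theorem~\ref{thm:fix} says that $\psi_0\le C\psi$ near zero, where $\psi_0$ is the optimal gauge listed. The last two columns give the gauges of~\cite{BRT}.
\[
\begin{array}{l|c|c|c}
\text{metric}&\psi_0&\text{\cite{BRT}, fixed points}&\text{\cite{BRT}, Rakotch}\\\hline
d_{\theta,s},\ 1\le s\le2&t&t^{1/s}&t^{1/s}\\
d_{\theta,s},\ s>2&t^{2/s}&t^{1/s}&t^{1/s}\\
a_n=n^{-p},\ 2<p<3&t&t^{1/(2p)}&t^{1/p}\\
a_n=n^{-3}&t\log(1/t)&t^{1/6}&t^{1/3}\\
a_n=n^{-p},\ p>3&t^{2/(p-1)}&t^{1/(2p)}&t^{1/p}\\
a_n=2^{-n}&1/\log^2(1/t)&1/\log(1/t)&1/\log(1/t)
\end{array}
\]
The gauge $\psi_0$ also works in Theorem~\ref{thm:rak}, but the two criteria differ. For $a_n=n^{-3}$ the Rakotch contractions are always $\sigma$-porous, while the mappings without a fixed point need not be.
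\end{example}

\begin{remark}
For every $d_{\theta,\phi}$, the gauge $\psi=\phi$ satisfies (i) of Theorem~\ref{thm:fix}, because $\phi(v(R))\ge1/(CR)$ and $c(R)\le C/R$. So neither the square root nor the additional condition (C5) in~\cite[Theorem~3.1]{BRT} is needed. Optimality always refers to the class of all hyperbolic spaces; a particular space may admit a better gauge.
\end{remark}

\section{Proof of the porosity statements}

For $f\in\M$, $R>0$ and $\delta\in(0,1]$ we set
\[
f_{R,\delta}(x):=(1-\lambda(x))f(x)\oplus\lambda(x)f(\theta),\qquad\lambda(x):=\delta\min\{|x|/R,1\}.
\]

\begin{lemma}\label{lem:radial}
We have $f_{R,\delta}\in\M$ and $\rho(f(x),f_{R,\delta}(x))\le\lambda(x)|x|$.
\end{lemma}
\begin{proof}
If $|y|\le|x|$, then $(\lambda(x)-\lambda(y))|y|\le\lambda(x)(|x|-|y|)$, because $\lambda(x)/|x|$ is a decreasing function of $|x|$. By~\eqref{eq:hyp2},
\[
\rho(f_{R,\delta}(x),f_{R,\delta}(y))\le(1-\lambda(x))\rho(x,y)+(\lambda(x)-\lambda(y))|y|\le\rho(x,y).
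\]
The second claim is clear.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Theorem~\ref{thm:fix}]
Let $f\in\M$, $b:=|f(\theta)|+1$, $R\ge2b$ and $g:=f_{R,b/R}$. Lemmas~\ref{lem:radial} and~\ref{lem:Phi} give $d(f,g)\le3b\,c(R)$. For $|x|\le R$,
\[
|g(x)|\le b-1+(1-b|x|/R^2)|x|\le R-1.
\]
Hence every $h\in B(g,v(R))$ maps $\bar B(\theta,R)$ into itself, and $B(g,v(R))\subset B(f,4b\,c(R))$. For every small $r$ there is a large $R$ with $4b\,c(R)\le r\le16b\,c(R)$. So (i) implies (ii).

If $f$ maps a ball around $\theta$ into itself, it does so for all larger balls, since $X$ is geodesic. Thus (iii) follows from (ii), Lemma~\ref{lem:bounded} and Rakotch's theorem. Clearly (iii) implies (iv).
\end{proof}

In the next proof we make a mapping constant on a ball and insert an isometric piece there, as in~\cite{Dymond} and~\cite[Section~5]{BRT}. What is new is the way in which room for this is created.

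\begin{proof}[Proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Theorem~\ref{thm:rak}]
We may assume $\mu\ge1/2$ and put $\beta:=1/\mu-1$. Let $f\in\mathcal N_{\mu,t_0}$. Subdividing segments gives $\omega_f(t)\le\mu(t+t_0)$. For large $R$ set $\delta:=2(4t_0/R)^{1/\mu}$ and $g:=f_{R/2,\delta}$. Pick $x_0$ with $|x_0|=R$ and define $\varrho(x):=\rho(x,x_0)+t_0$ and
\[
\kappa(x):=\med\big(\delta,\,2(2t_0/\varrho(x))^{1/\mu},\,1+\delta\big)-\delta,\qquad
g'(x):=(1-\kappa(x))g(x)\oplus\kappa(x)g(x_0).
\]
Then $\kappa=1$ on $\bar B(x_0,t_0)$ and $\kappa=0$ outside $B(x_0,R/2)$.

On $\bar B(x_0,R/2)$ the mapping $g$ is $(1-\delta)$-Lipschitz and $\rho(g(y),g(x_0))\le(1-\delta)\mu\varrho(y)$. Let $x,y$ lie in this ball with $\varrho(x)\le\varrho(y)$. Since $(\kappa+\delta)\varrho^{1/\mu}$ increases with $\varrho$,
\[
\kappa(x)-\kappa(y)\le(\kappa(x)+\delta)\frac{\rho(x,y)}{\mu\varrho(y)}.
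\]
Now~\eqref{eq:hyp2} gives $\rho(g'(x),g'(y))\le(1-\delta)(1+\delta)\rho(x,y)$. Hence $g'\in\M$. Moreover, $\rho(g(x),g'(x))\le C\varrho(x)^{-\beta}$.

Fix a segment of length $t_0$ starting at $g(x_0)$. For $x\in\bar B(x_0,t_0)$ let $k(x)$ be its point at distance $t_0-\rho(x,x_0)$ from $g(x_0)$, and let $k=g'$ elsewhere. Then $k\in\M$, and $\rho(k(x_0),k(y_0))=t_0$ for the point $y_0\in[\theta,x_0]$ at distance $t_0$ from $x_0$. Therefore $B(k,\eps v(R))$ misses $\mathcal N_{\mu,t_0}$, where $\eps=\min\{1,(1-\mu)t_0/2\}$.

With $R':=R-\sqrt R$, the estimates above yield
\[
D_{f,k}(t)\le CR^{-\beta/2}\min\{t/R,1\}^2+C(t/R')\chi_{R'}(t).
\]
By Lemma~\ref{lem:Phi} and (i), $d(f,k)\le CR^{-\beta/2}c(R)+Cv(R)\le C\psi(v(R))$. Consequently, $\gamma(f,C\psi(v(R)),\mathcal N_{\mu,t_0})\ge\eps v(R)$. Since $v(R)\le Cv(R+1)$, this proves (ii).

As $\omega_f$ is continuous, the set in (iii) is the union of the sets $\mathcal N_{\mu,t_0}$ with rational parameters. It contains all Rakotch contractions.
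\end{proof}

\section{Proof of the necessity in Theorem~\ref{thm:fix}}\label{sec:cone}

For $d_{\theta,s}$ with $s\le2$, condition (i) of either theorem holds for every gauge. We exclude these metrics from now on. The following lemma will be used in both remaining sections.

\begin{lemma}\label{lem:kappa}
Let $g,f$ map a metric space into a normed space, with $\Lip g\le1$, $\Lip f\le L<1$ and $\|g-f\|\le(1-L)/\Lambda$. If $\kappa$ takes values in $(0,1]$ and $\Lip(\log\kappa)\le\Lambda$, then $(1-\kappa)g+\kappa f$ is nonexpansive.
\end{lemma}
\begin{proof}
If $\kappa(x)\ge\kappa(y)$, then $\kappa(x)-\kappa(y)\le\Lambda\kappa(x)\rho(x,y)$. So the distance between the images is at most $\big(1-(1-L)\kappa(x)\big)\rho(x,y)+(1-L)\kappa(x)\rho(x,y)$.
\end{proof}

In $L_1=L_1[0,2]$ let $e$ be the constant function $1/4$, and put
\[
\tau(y):=4\int_1^2y,\qquad y^\perp:=y-\tau(y)e.
\]
Thus $\tau(e)=1$ and $\|e\|=1/2$. We equip $L_1\times\mathbb R\times L_1$ with the norm
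\[
\|(z,\xi,y)\|:=\max\{\|z\|+|\xi|,\ \|y\|,\ |\tau(y)|\}.
\]
Let $K$ be the set of all $x=(z,\xi,y)$ with $z,y\ge0$ such that, with $\tau=\tau(x):=\tau(y)$,
\[
\tfrac12\tau\le\|y\|\le2\tau,\qquad\|z\|\le2\tau,\qquad\tau(z)\le\tau,\qquad\tfrac13\|y^\perp\|\le\xi\le\tau.
\]
This is a closed convex cone, on which $\tau(x)\le\|x\|\le3\tau(x)$. We take $\theta=0$ and write $g=(g_1,g_2,g_3)$ for mappings into $K$. If $(z,\xi,y)\in K$, then $(z,\xi,te)\in K$ for all $t\ge\tau(y)$. If $y\ge0$ and $\frac12\tau(y)\le\|y\|\le2\tau(y)$, then $p(y):=(0,\tau(y),y)\in K$.

For $a>0$ and $y\ge0$ let $T_ay:=y\chi_{(\sigma,2]}$, where $\sigma=\sigma(y)\in[0,2]$ is the largest number with $\int_0^\sigma y\le a$. The mapping $T_a$ preserves order and $\int T_ay=(\int y-a)_+$. As in~\cite{CT}, it is therefore nonexpansive:
\[
\|T_ay-T_ay'\|\le\int\big(T_a(y\vee y')-T_a(y\wedge y')\big)\le\|y-y'\|.
\]
Hence
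\[
f_{a,b}(z,\xi,y):=\big(T_ay+be,\ 0,\ (\tau(y)+b)e\big)
\]
belongs to $\M$ for $b>0$. Let $\D$ be the set of $f\in\M$ which agree outside a bounded set with some $f_{a,b}$, $b>1$. Let $\F$ be the closure of $\D$. For $f\in\D$, $x\in K$ and large $t$,
\[
\tau(f(x))\ge\tau\big(f(x+(0,0,te))\big)-t=\tau(x)+b.
\]
So every $h\in\F$ satisfies $\tau\circ h\ge\tau+1$ and has no fixed point.

Fix $f\in\D$, and $t_1>\max\{4a,1\}$ such that $f=f_{a,b}$ on $\{\tau\ge t_1\}$. Given $g\in\M$, we put
\[
u(x):=g_1(x)-f_1(x),\qquad U(x):=\|u(x)\|+g_2(x)\qquad\text{for }\tau(x)\ge t_1.
\]
Note that $U(x)\le\|g(x)-f(x)\|$. The next lemma says that $U$ grows at most quadratically.

\begin{lemma}\label{lem:rigid1}
If $t\ge3t_1$ and $\tau(x)\ge t_1$, then $U(x)\le1000\max\{1,\tau(x)/t\}^2D_{f,g}(t)$.
\end{lemma}
\begin{proof}
Suppose that $x,x'\in\{\tau\ge t_1\}$, that $q:=f_1(x)-f_1(x')$ vanishes outside a set $A$, and that $\|q\|=\|x-x'\|$. With $\Delta:=u(x)-u(x')$, the nonexpansiveness of $g$ gives
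\[
\|\Delta\chi_{A^c}\|+|g_2(x)-g_2(x')|\le\|q\|-\|q+\Delta\chi_A\|\le\|u(x)\chi_A\|+\|u(x')\chi_A\|.
\]
It follows that
\begin{equation}\label{eq:step}
U(x)\le U(x')+2\|u(x)\chi_A\|.
\end{equation}

Now let $x=(z,\xi,y)$ and $\tau=\tau(x)\ge t_1$. If $\tau\le t/3$, then $\|x\|\le t$ and we are done. So let $\tau>t/3$. As $\int_0^1y\ge\tau/4>a$, we have $\sigma:=\sigma(y)<1$. Choose $A\subset(\sigma,2)$, meeting both $(\sigma,1)$ and $(1,2)$ in positive measure, with $\|u(x)\chi_A\|\le U(x)/4$. Choose $q\ge0$ supported in $A$ with $\tau(q)=6\tau$ and $\|q\|=9\tau$. For $y':=y+q$ we have $p(y')\in K$, $T_ay'=T_ay+q$ and $\|x-p(y')\|=9\tau$. By~\eqref{eq:step}, $U(x)\le2U(p(y'))$.

The function $w:=T_ay'$ satisfies $\tau(w)=7\tau$ and $9\tau\le\|w\|\le11\tau$. Let $N:=\lceil28\tau/t\rceil\le31\tau/t$. Partition $(\sigma,2]$ into sets $A_1,\dots,A_N$, each carrying the fraction $1/N$ of both $\int_0^1w$ and $\int_1^2w$. For $S\subset\{1,\dots,N\}$ put
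\[
y_S:=y'-w+\sum_{j\in S}w\chi_{A_j}.
\]
If $k=|S|\ge2$, then $\tau(y_S)=7k\tau/N\ge t_1$ and $\|y_S\|=a+k\|w\|/N$, where $a\le3k\tau/N$. Hence $p(y_S)\in K$.

For $k\ge3$ and $j\in S$, inequality~\eqref{eq:step} applies to $p(y_S)$ and $p(y_{S\setminus\{j\}})$ with $A=A_j$. Choosing $j$ so that $\|u(p(y_S))\chi_{A_j}\|$ is smallest, we get
\[
(1-2/k)\,U(p(y_S))\le U(p(y_{S\setminus\{j\}})).
\]
By induction, $U(p(y'))\le\binom N2U(p(y_S))$ for some $S$ with $|S|=2$. Since $\|p(y_S)\|\le28\tau/N\le t$, we conclude that $U(x)\le N^2D_{f,g}(t)$.
\end{proof}

\begin{lemma}\label{lem:repair1}
There are $\eps,C>0$ such that $\gamma(f,\eps c(R),\F)\le Cv(R)$ for all large $R$.
\end{lemma}
\begin{proof}
We show that every $g\in B(f,\eps c(R))$ is within $Cv(R)$ of $\F$. The mappings $g_{R',1}$ tend to $g$ as $R'\to\infty$, so we may assume that $g$ is constant outside a bounded set.

By Lemma~\ref{lem:Phi}(c) there is a $\Lambda$ with $\exp(-\Lambda R)\le v(R)$ for all $R\ge1$. Choose $\eta>0$ with $b':=b-16\eta>1$ and $24\eta\Lambda\le1$. If $\eps$ is small enough, Lemmas~\ref{lem:Phi}(e) and~\ref{lem:rigid1} give
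\[
U(x)\le\eta\max\{1,\tau(x)/R\}^2\qquad\text{for }\tau(x)\ge t_1.
\]
For these $x$ the definition of $K$ yields
\begin{equation}\label{eq:pin1}
\|g_3(x)^\perp\|\le3U(x),\qquad\tau(g(x))\ge\tau(g_1(x))\ge\tau(x)+b-4U(x).
\end{equation}
Let $\kappa(x):=\exp(-\Lambda\min\{R,2R-\tau(x)\})$ and define $h:=(g_1,g_2,h_3)$ by
\[
h_3(x):=\begin{cases}(1-\kappa(x))g_3(x)+\kappa(x)\tau(g(x))e&\text{if }\tau(x)\le2R,\\
\max\{\tau(g(x)),\tau(x)+b'\}\,e&\text{if }\tau(x)\ge2R.\end{cases}
\]
By~\eqref{eq:pin1} the two formulas agree when $\tau(x)=2R$. The values of $h$ lie in $K$. To see that $h\in\M$, only the $L_1$-norm of $h_3$ on $\{R\le\tau\le2R\}$ needs attention. There $\|g_3^\perp\|\le12\eta$, and Lemma~\ref{lem:kappa} applies with $L=1/2$.

For $\tau(x)\le R$ we have $\|h(x)-g(x)\|\le Cv(R)(1+\|x\|)$. For $\tau(x)\ge R$ we have $\|h(x)-g(x)\|\le7U(x)\le7\eta(\|x\|/R)^2$. Thus $d(g,h)\le Cv(R)$ by Lemma~\ref{lem:Phi}.

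It remains to check that $h\in\F$. For large $B$ we have $h(x)=(z_0,\xi_0,(\tau(x)+b')e)$ on $\{\tau\ge B\}$, with constant $z_0$ and $\xi_0$. Put $B':=B+\|z_0-b'e\|+\xi_0+1$. Define $h_B$ to be $h$ on $\{\tau\le B\}$ and $f_{2B',b'}$ on $\{\tau\ge B'\}$. In between, keep the third component, and let the first two move from $(z_0,\xi_0)$ to $(b'e,0)$ as affine functions of $\tau$. Since $T_{2B'}y=0$ when $\tau(x)=B'$, the mapping $h_B$ is continuous, and $h_B\in\D$. Finally, $h_B\to h$ as $B\to\infty$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i) in Theorem~\ref{thm:fix}]
If (i) fails, Lemma~\ref{lem:repair1} shows that $\F$ is not $\psi$-porous at any point of $\D$. By Lemma~\ref{lem:baire}, $\F$ is not $\sigma$-$\psi$-porous. No member of $\F$ has a fixed point, so (iv) fails.
\end{proof}

\section{Proof of the necessity in Theorem~\ref{thm:rak}}

Suppose that (i) fails. Then there are a $\beta\in(0,1/3)$ and a sequence $R_m\to\infty$ with
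\begin{equation}\label{eq:bad}
R_m^{32\beta}\,\psi(v(R_m))/c(R_m)\to0.
\end{equation}
We shall pass to subsequences freely. Put $\mu:=1/(1+\beta)$ and $\mu':=(1+\mu)/2$.

We first construct a mapping which contracts large distances, but whose perturbations still grow almost quadratically. We then show how to undo these perturbations, separately for the two families of metrics.

\subsection{A space of measures}

Let $Y$ be the positive cone of $L_1[0,1]$ and let $J\subset[0,\infty)$ be closed and nonempty. For $w,w'\in Y$ set
\begin{gather*}
\zeta(w):=\min\{\dist(\|w\|,J),\,1/(1+\|w\|)\},\\
d_J(w,w'):=\mu\|w-w'\|+(1-\mu)\min\{\|w-w'\|,\ \zeta(w)+\zeta(w')\}.
\end{gather*}
Since $\zeta$ is nonexpansive, $d_J$ is a metric. Let $\mathcal P$ be the set of Borel probability measures $\nu$ on $Y$ with $M(\nu):=\int\|w\|\,d\nu<\infty$. Let $W(\nu,\nu')$ be the supremum of $\int p\,d(\nu-\nu')$ over all functions $p$ which are $1$-Lipschitz for $d_J$. This metric comes from a norm and lies between $\mu W_1$ and the Wasserstein metric $W_1$. It is therefore complete~\cite[Theorem~6.18]{Villani}. The function
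\[
V(\nu):=\iint\big|\|w\|-\|w'\|\big|\,d\nu\,d\nu=2\int_0^\infty\nu(\|w\|\le t)\,\nu(\|w\|>t)\,dt
\]
is continuous and concave. Writing $y^\perp:=y-\|y\|\mathbf 1$, we see that
\[
Z_J:=\{(\nu,y)\in\mathcal P\times Y\colon\|y\|=\mu'M(\nu),\ \|y^\perp\|\le2V(\nu)\},
\]
with the maximum metric $\rho$, is a closed convex subset of a Banach space.

Let $o:=(\delta_0,0)$, and let $\tau(x):=\|y\|$ for $x=(\nu,y)$. We have $W(\nu,\delta_0)\le(\mu/\mu')\tau(x)+1$. Fix $\tau_0\geq1$ with $(\mu/\mu')\tau_0+1\le\tau_0$. Then $\tau(x)\le\rho(x,o)\le\max\{\tau(x),\tau_0\}$.

For $\tau(x)\ge\tau_0$ and measurable $A\subset[0,1]$, put $\lambda:=\|y\chi_A\|/\|y\|$ and
\[
x_A:=(\lambda\nu+(1-\lambda)\delta_0,\ y\chi_A).
\]
This point belongs to $Z_J$, because
\begin{align*}
\|(y\chi_A)^\perp\|&\le2\lambda(1-\lambda)\|y\|+\lambda\|y^\perp\|\le\lambda^2\|y^\perp\|+4\lambda(1-\lambda)\|y\|\\
&\le2\lambda^2V(\nu)+4\lambda(1-\lambda)M(\nu)=2V(\lambda\nu+(1-\lambda)\delta_0).
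\end{align*}
Moreover,
\begin{equation}\label{eq:cube}
\rho(x_A,x_B)=\|y\chi_{A\setminus B}\|\qquad\text{for }B\subset A.
\end{equation}

The basic mapping is $f_0(\nu,y):=(\delta_y,\mu'\|y\|\mathbf 1)$. It is a nonexpansive self-mapping of $Z_J$, and for $x=(\nu,y)$ and $x'=(\nu',y')$ we have
\begin{gather}
\rho(f_0(x),f_0(x'))\le\mu'\rho(x,x')+\zeta(y)+\zeta(y'),\label{eq:f0}\\
\tfrac12U\le\rho(x',f_0(x))\le5U,\qquad\text{where }U=\int\|w-y\|\,d\nu'(w).\label{eq:U}
\end{gather}
The upper bound in~\eqref{eq:U} follows from $V(\nu')\le2U$ and $|M(\nu')-\|y\||\le U$.

\begin{lemma}\label{lem:rigid2}
Let $y\in Y$ and $T=\|y\|$. Suppose that $\nu_A\in\mathcal P$ is given for each measurable $A\subset[0,1]$, and that $W(\nu_A,\nu_B)\le\|y\chi_{A\setminus B}\|$ whenever $B\subset A$. Put $U(A):=\int\|w-y\chi_A\|\,d\nu_A$. If $H\ge2$, $1\le a\le T\le H$ and $\dist([a,T],J)\ge1/H$, then
\[
U([0,1])\le\frac3H+H^{7\beta}\Big(\frac Ta\Big)^2\sup\{U(A)\colon\|y\chi_A\|=a\}.
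\]
\end{lemma}
\begin{proof}
For $B\subset A$ write $E=A\setminus B$ and $\ell=\|y\chi_E\|$. Since $|U(A)-U(B)|\le3\ell$, we may assume that $b:=T-1/H>a$. The function
\[
p(w):=\mu\|w-y\chi_B\|+(1-\mu)\min\{\|(w-y\chi_B)\chi_E\|,\ \ell,\ \zeta(w)\}
\]
is $1$-Lipschitz for $d_J$ and satisfies
\begin{align*}
p(w)&\le\mu\|w-y\chi_B\|+(1-\mu)\|(w-y\chi_B)\chi_E\|,\\
p(w)&\ge\ell+\mu\|w-y\chi_A\|-(1+\mu)\|(w-y\chi_A)\chi_E\|-(1-\mu)\ell\chi_{\{\zeta<\ell\}}(w).
\end{align*}
Let $U_E(A):=\int\|(w-y\chi_A)\chi_E\|\,d\nu_A$. From $\int p\,d\nu_A\le\int p\,d\nu_B+\ell$ we obtain
\begin{equation}\label{eq:edge}
U(A)-(2+\beta)U_E(A)-\beta\ell\,\nu_A(\zeta<\ell)\le U(B)+\beta U_E(B).
\end{equation}

Partition $[0,1]$ into sets $E_1,\dots,E_N$ with $\|y\chi_{E_j}\|=\ell=T/N$. Let $u_k$ be the average of $U$ over all unions of $k$ of these sets. Suppose that $N$ is large and $\lfloor a/\ell\rfloor<k\le\lceil b/\ell\rceil$. For such a union $A$, the inequality $\zeta(w)<\ell$ implies $\|w-y\chi_A\|\ge\dist(k\ell,J)-\ell$. We average~\eqref{eq:edge} over all $A$ and all $E=E_j\subset A$. Given $B$, the set $E$ is uniformly distributed among the $N-k+1$ sets not contained in $B$. Using $\sum_jU_{E_j}=U$, we get
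\[
u_k\Big(1-\frac{2+\beta}k-\frac{\beta\ell}{\dist(k\ell,J)-\ell}\Big)\le u_{k-1}\Big(1+\frac\beta{N-k+1}\Big).
\]
Multiplying these inequalities and letting $N\to\infty$ gives
\[
U([0,1])\le\frac3H+\exp\Big(\int_a^b\Big(\frac{2+\beta}t+\frac\beta{T-t}+\frac\beta{\dist(t,J)}\Big)dt\Big)\sup_{\|y\chi_A\|=a}U(A).
\]
We have $\dist(t,J)\ge1/H+\min\{t-a,T-t\}$. So the three terms of the integral are at most $2\log(T/a)+\beta\log H$, $2\beta\log H$ and $4\beta\log H$, respectively.
\end{proof}

\subsection{A criterion}

We call $f\in\M$ \emph{contractive at infinity} if there is an $L<1$ such that, for all $t,\eps>0$,
\[
\rho(f(x),f(x'))\le L\rho(x,x')+\eps\qquad\text{whenever $\rho(x,x')\le t$ and $|x|$ is large enough.}
\]
Given such an $f$, let $\D$ now be the set of all $k\in\M$ which agree with $f$ outside a bounded set and satisfy $\sup_x(1+|x|)^\beta\rho(k(x),f(x))<1$. Let $\F$ be its closure. For fixed $k\in\D$ and $C$, and all large $R$,
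\begin{equation}\label{eq:stay}
h\in\M,\quad h=k\text{ outside }B(\theta,3R),\quad\sup_x\rho(h(x),k(x))\le CR^{-2\beta}\quad\Longrightarrow\quad h\in\D.
\end{equation}

\begin{lemma}\label{lem:crit}
If $\F$ is not $\psi$-porous at any point of $\D$, then the set of Rakotch contractions is not $\sigma$-$\psi$-porous.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:baire} and~\ref{lem:bounded}, it suffices to show that every $h\in\F$ which is Rakotch contractive on bounded sets is a Rakotch contraction. Since $\rho(h(x),f(x))\le(1+|x|)^{-\beta}$, the mapping $h$ is contractive at infinity. Hence, for each $t>0$, the quotient $\rho(h(x),h(x'))/\rho(x,x')$ is bounded away from $1$ on the pairs with $t\le\rho(x,x')\le2t$. Longer segments can be subdivided.
\end{proof}

\subsection{Series metrics}

Here we can undo a perturbation at a cut point. Let $Z_m:=\{x\in Z_{[0,S_m]}\colon\tau(x)\le R_m\}$, with $S_m$ to be chosen. Let $o_m$ be its base point and fix $p_m\in Z_m$ with $\tau(p_m)=R_m$. We obtain $X$ by gluing $p_m$ to $o_{m+1}$ for every $m$, and put $\theta:=o_1$. This space is complete and unbounded, and it is hyperbolic by Lemma~\ref{lem:glue}.

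The parameters are chosen inductively. With $q_1:=o_1$ and $q_{m+1}:=f_0(p_m)\in Z_m$, put
\[
b_m:=2\rho(q_m,o_m)+2,\qquad S_m:=b_m\exp\frac2{1-\mu'},\qquad t_m:=3(|o_m|+S_m+\tau_0+1).
\]
Then take $R_m\ge2t_m$ so large that $R_m^\beta$ exceeds the constant $C_0$ of Lemma~\ref{lem:Phi}(e) for $t_0=t_m$. For $x\in Z_m$ and $\tau=\tau(x)$ define
\[
f(x):=\begin{cases}(1-\tau/b_m)q_m\oplus(\tau/b_m)o_m&\text{if }\tau\le b_m,\\
(1-\lambda)o_m\oplus\lambda f_0(x),\quad\lambda=\frac{1-\mu'}2\log(\tau/b_m),&\text{if }b_m\le\tau\le S_m,\\
f_0(x)&\text{if }\tau\ge S_m.\end{cases}
\]
This mapping is continuous. It is $\frac12$-Lipschitz on the first part. On the second part $\zeta=0$, so it is $\frac{1+\mu'}2$-Lipschitz there by~\eqref{eq:hyp2} and~\eqref{eq:f0}. Hence $f\in\M$. A segment of bounded length far from $\theta$ meets at most six of these parts, so $f$ is contractive at infinity by~\eqref{eq:f0}.

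\begin{proof}[Proof of (iv)$\Rightarrow$(i) for series metrics]
Let $k\in\D$, let $m$ be large, and put $R:=R_m$ and $r:=R^{-10\beta}c(R)$. Let $g\in B(k,r)$. By Lemma~\ref{lem:Phi}(e) there is a $t\in[t_m,R]$ with $D_{k,g}(t)\le R^{-9\beta}(t/R)^2$. With $a:=t/3$, the ball $\bar B(\theta,t)$ contains $Z_1,\dots,Z_{m-1}$ and $\{x\in Z_m\colon\tau(x)\le a\}$.

Let $P\colon X\to Z_m$ be the nonexpansive retraction which collapses the other pieces to $o_m$ and $p_m$. For $x\in Z_m$ with $\tau(x)\ge a$, apply Lemma~\ref{lem:rigid2} with $H=R$ to the first components of the points $P(g(x_A))$. This is allowed by~\eqref{eq:cube}. Together with~\eqref{eq:U} it gives
\[
\rho(P(g(x)),f(x))\le5\big(3/R+18R^{-2\beta}\big).
\]
The point $f(x)$ is at distance at least $1/2$ from $o_m$ and $p_m$, so $P(g(x))=g(x)$. Thus $\rho(g(x),k(x))\le CR^{-2\beta}$ on all of $Z_1\cup\dots\cup Z_m$.

Let $h=g$ on this union. Let $q$ be the constant value of $f$ on $\{x\in Z_{m+1}\colon\tau(x)=1\}$. For $x\in Z_{m+1}$ with $\tau(x)\le1$ put $h(x):=(1-\tau(x))g(p_m)\oplus\tau(x)q$, and let $h=f$ elsewhere. Since $\rho(g(p_m),q)\le1$, we have $h\in\M$. By~\eqref{eq:hyp} and~\eqref{eq:stay}, $h\in\D$. As $h=g$ on $\bar B(\theta,R)$, we get $d(g,h)\le2v(R)$.

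Hence $\gamma(k,r,\F)\le2v(R)$. By~\eqref{eq:bad}, $\F$ is not $\psi$-porous at $k$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Weighted metrics}

Let $d=d_{\theta,s}$ with $s>2$. A cut point at distance $R$ would cost $R^{1-s}$ instead of $R^{-s}$. We therefore undo the perturbation in a thin layer on which $f_0$ is a strict contraction. Additional real coordinates keep the perturbation small inside this layer.

Put $\eta_m:=R_m^{-\beta}$ and $\eps_m:=R_m^{-2\beta}$. We may assume that $R_1\ge\tau_0$, $\eta_1\le1/10$,
\[
R_m>R_{m-1}^2+1\qquad\text{and}\qquad R_m^\beta\ge1+(R_{m-1}+1)^s.
\]
Let $J:=\bigcup_m[R_m+2\eta_m,R_m+3\eta_m]$, $\Sigma_m:=\{u\in Y\colon\|u\|=R_m\}$ and $\Sigma:=\bigcup_m\Sigma_m$. Let $\varphi_m(t):=\min\{t,t/2+2\eta_m\}$. Let $\vartheta_m$ be the trapezoidal function which equals $1$ on $[R_m+\eta_m,R_m+5\eta_m]$ and $0$ outside $(R_m,R_m+6\eta_m)$. For $u\in\Sigma_m$ put
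\[
L_u(\nu):=\int\big(\varphi_m(\|w-u\|)-\varphi_m(R_m)\big)\,d\nu,\qquad\Theta_m(\nu):=\int\vartheta_m(\|w\|)\,d\nu.
\]
Let $X$ be the set of all $(\nu,y,\xi)\in Z_J\times\ell_\infty(\Sigma)$ such that
\begin{equation}\label{eq:tie}
-\eps_m\Theta_m(\nu)\le\xi_u-L_u(\nu)\le10\eps_m\Theta_m(\nu)\qquad\text{for all $m$ and }u\in\Sigma_m.
\end{equation}
With the maximum metric, this is a closed convex subset of a Banach space. Let $\theta:=(\delta_0,0,0)$ and $\tau(x):=\|y\|$. On $X$ we have $\|\xi\|\le M(\nu)/2+1\le(\mu/\mu')\tau(x)+1$, so $\tau(x)\le|x|\le\max\{\tau(x),\tau_0\}$. We extend the definition of $x_A$ by giving it the third component $\lambda\xi$. Then $x_A\in X$, and~\eqref{eq:cube} still holds.

Define
\[
f(\nu,y,\xi):=\big(f_0(\nu,y),\ (L_u(\delta_y))_{u\in\Sigma}\big),
\]
and write $F_u$ for its $u$-th coordinate. For $u\in\Sigma_m$, the function $F_u$ is nonexpansive and satisfies $|F_u(x)-F_u(x')|\le\frac12\rho(x,x')+2\eta_m$. It is $\frac12$-Lipschitz on $\{|\tau-R_m|\ge4\eta_m\}$. Together with~\eqref{eq:f0}, this shows that $f\in\M$ is contractive at infinity.

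For $g\in\M$ and $x=(\nu,y,\xi)$, let $\nu_x$ be the first component of $g(x)$ and $G_u(x)$ its $u$-th coordinate. Put $U(x):=\int\|w-y\|\,d\nu_x$. For $u\in\Sigma_m$ we have $|L_u(\nu_x)-F_u(x)|\le U(x)$ and $|\Theta_m(\nu_x)-\vartheta_m(\tau(x))|\le U(x)/\eta_m$. Hence
\begin{equation}\label{eq:G}
|G_u(x)-F_u(x)|\le2U(x)+10\eps_m\vartheta_m(\tau(x)).
\end{equation}

Fix $k\in\D$. For large $m$ we drop the index $m$ from $R,\eta,\eps,\varphi,\Theta$, and put $a:=R_{m-1}+1$ and $r:=R^{-2-18\beta}$. In particular, $k=f$ on $\{\tau\ge a\}$.

\begin{lemma}\label{lem:pin}
If $m$ is large and $g\in B(k,r)$, then $D_{k,g}(a)\le\eps$, and for $\tau=\tau(x)$ we have
\begin{enumerate}[(a)]
\item $U(x)\le\eps/10$ if $a\le\tau\le R+\eta$;
\item $U(x)\le5\eps$ if $R+\eta\le\tau\le R+4\eta$;
\item $\rho(g(x),f(x))\le CR^{14\beta}(\tau/R)^2$ if $\tau\ge R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D_{k,g}(a)\le(1+a^s)r\le R^\beta r\le\eps$. Lemma~\ref{lem:rigid2} with $H=R^2$ and~\eqref{eq:U} give $U(x)\le3R^{-2}+8R^{-3\beta}$ in the range of (a). This proves (a).

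For (b), let $\ell:=\tau-R\le4\eta$. Choose disjoint sets $E_1,\dots,E_6$ with $\|y\chi_{E_j}\|=\ell$. Put $x_j:=x_{E_j^c}$ and $u_j:=y\chi_{E_j^c}\in\Sigma_m$. By (a) and~\eqref{eq:G}, $G_{u_j}(x_j)\le-\varphi(R)+\eps/5$. Since $\rho(x,x_j)=\ell$, the lower bound in~\eqref{eq:tie}, applied to $g(x)$, gives
\[
\int\varphi(\|w-u_j\|)\,d\nu_x\le\ell+\tfrac65\eps.
\]
On the other hand, $\varphi(t)\ge\ell+\frac12(t-\ell)-\frac12(\ell-t)_+$ for all $t\geq0$. With $\alpha_j:=\|(w-y)\chi_{E_j}\|$, we have both $\|w-u_j\|\ge\ell+\|w-y\|-2\alpha_j$ and $\|w-u_j\|\ge\ell-\alpha_j$. Therefore
\[
\varphi(\|w-u_j\|)\ge\ell+\tfrac12\|w-y\|-\tfrac32\alpha_j.
\]
Averaging over $j$ and integrating, we obtain $\frac14U(x)\le\frac65\eps$. This proves (b).

For $R+4\eta\le\tau\le R^2$, Lemma~\ref{lem:rigid2} with lower level $R+4\eta$ and $H=R^2$ gives $U(x)\le CR^{14\beta}(\tau/R)^2$. So (c) for $\tau\le R^2$ follows from (a), (b), \eqref{eq:U} and~\eqref{eq:G}. For $\tau\ge R^2$ we simply use $\rho(g(x),f(x))\le2\tau+C\le C(\tau/R)^2$.
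\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i) for weighted metrics]
Let $g\in B(k,r)$ and $g':=(1-R^{-s})g+R^{-s}k$. Lemma~\ref{lem:pin} applies to $g'$ too; we write $\nu'_x$ and $G'_u$ for its components. We call all coordinates other than $\xi_u$, $u\in\Sigma_m$, the \emph{main} coordinates.

Let $\kappa(\tau)$ equal $R^{-s}$ for $\tau\le R+2\eta$ and $1$ for $\tau\ge R+3\eta$, with $\log\kappa$ affine in between. Let $\lambda(\tau)$ equal $1$ for $\tau\le R+4\eta$ and $0$ for $\tau\ge R+5\eta$, with $\lambda$ affine in between. We define $h:=g'$ on $\{\tau\le R\}$. On $\{\tau\ge R\}$, the main coordinates of $h$ are those of $(1-\kappa)g+\kappa f$, and the remaining ones are
\[
H_u:=\med\big(F_u-\tfrac12\lambda\eps,\ G'_u,\ F_u+5\lambda\eps\big),\qquad u\in\Sigma_m.
\]
For $\tau=R$ we have $|G'_u-F_u|\le\eps/5$, so $h$ is continuous.

\emph{The values of $h$ lie in $X$.} For $R\le\tau\le R+3\eta$, let $p$ be the point obtained from $g'(x)$ by replacing each $G'_u(x)$, $u\in\Sigma_m$, with $H_u(x)$. We check~\eqref{eq:tie} for $p$. If $H_u<G'_u$, only the lower bound is in question, and $H_u=F_u+5\eps\ge L_u(\nu'_x)$. If $H_u>G'_u$, only the upper bound is in question, and $H_u=F_u-\eps/2$. For $\tau\le R+\eta$ this is at most $L_u(\nu'_x)$, by Lemma~\ref{lem:pin}(a). For $\tau\ge R+\eta$ it is at most $L_u(\nu'_x)+5\eps$, while $\Theta(\nu'_x)\ge1-5\eps/\eta\ge1/2$. Hence $p\in X$.

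For $\tau\ge R+\eta$, let $q$ be obtained from $f(x)$ by the same replacement. Then $q\in X$, since $\Theta(\delta_y)=1$ wherever $\lambda\neq0$. Now $h(x)=p$ for $R\le\tau\le R+2\eta$, $h(x)\in[p,q]$ for $R+2\eta\le\tau\le R+3\eta$, and $h(x)=q$ for larger $\tau$.

\emph{The mapping $h$ is nonexpansive.} Each $H_u$ is the median of three nonexpansive functions, because $F_u$ is $\frac12$-Lipschitz where $\lambda$ varies and $5\eps/\eta\le1/2$. For the main coordinates, only the layer $\{R+2\eta\le\tau\le R+3\eta\}$ needs attention. There the main part of $f$ is $\mu'$-Lipschitz and differs from that of $g$ by at most $25\eps$. Moreover, $\Lip(\log\kappa)\le s\eta^{-1}\log R$. Since $\eps\eta^{-1}\log R\to0$, Lemma~\ref{lem:kappa} applies for large $m$.

\emph{Conclusion.} We have $\rho(h(x),k(x))\le C\eps$ for all $x$, and $h=k$ on $\{\tau\ge R+5\eta\}$. So $h\in\D$ by~\eqref{eq:stay}. By Lemma~\ref{lem:pin},
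\[
D_{g,h}(t)\le CR^{-s}+CR^{14\beta}(t/R)^2\chi_R(t),
\]
whence $d(g,h)\le CR^{14\beta}v(R)$. It follows that
\[
\frac{\psi(\gamma(k,r,\F))}r\le CR^{2+32\beta}\psi(v(R)).
\]
As $c(R)\asymp R^{-2}$, the right-hand side tends to zero by~\eqref{eq:bad}. So $\F$ is not $\psi$-porous at $k$, and Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\end{document}
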